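\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\mcJ}{\mathcal J}
\newcommand{\mcF}{\mathcal F}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\ev}{ev}

\title[Lassalle's $Q$-positivity in top degree]{Lassalle's $Q$-positivity for the top-degree part of Jack characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kerov polynomial of a one-part Jack character splits into components $K_r^{(i,j)}$, and those with $i=j$ form its top-degree part. We prove that for all $r$ and all $j\geq1$, the component $K_r^{(j,j)}$ has nonnegative coefficients in Lassalle's variables $Q_k$. This is the top-degree case of the $Q$-positivity conjecture for Jack characters, and it strengthens Śniady's positivity theorem in free cumulants. We do not treat the components with $j<i$.

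We also prove that positivity in the Goulden--Rattan variables $C_k$ fails for every even $j\geq 2$, the obstruction being the Bernoulli number $B_j$.

Both results follow from a subtraction-free formula, which we derive from the action of Nazarov--Sklyanin operators on the series of Jack characters.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Jack characters and Kerov polynomials}
Jack characters $K_\mu$ are functions on partitions, obtained by normalizing the coefficients of Jack polynomials $J^{(\alpha)}_\lambda$ in the power-sum basis. For $\alpha=1$ they are the normalized characters of the symmetric groups. Lassalle \cite{Las09} showed that they are polynomials in the free cumulants $R_2,R_3,\dots$ of Kerov's anisotropic transition measure. Definitions are given in Section~\ref{sec:prel}.

Give $R_k$ the weight $k$ and put $\beta:=1-\alpha$. For a partition with one part, we have
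\begin{equation}\label{eq:components}
K_r=\sum_{0\leq j\leq i}\alpha^{r-i}\beta^jK_r^{(i,j)},
\end{equation}
where $K_r^{(i,j)}\in\QQ[R_2,R_3,\dots]$ is homogeneous of weight $r+1-2i+j$. This decomposition was predicted in \cite{Las09} and follows from the work of Do\l{}\k{e}ga and Féray \cite{DF16}. The diagonal components $K_r^{(j,j)}$ make up the \emph{top-degree part} of $K_r$ in the sense of Śniady \cite{Sni19}. They govern the regime in which $\alpha$ tends to $0$ or to $\infty$ as the Young diagram grows; see also \cite{CDM23}.

Lassalle conjectured that all the $K_r^{(i,j)}$ have nonnegative integer coefficients in the free cumulants. For $j=0$ this is Kerov's conjecture, proved by Féray \cite{Fer09}. The zonal case $\alpha=2$ is treated in \cite{FS11}, and integrality in \cite{BDD23}. Śniady proved the conjecture for the top-degree part \cite[Corollary 1.9]{Sni19}.

\subsection{The variables of Goulden--Rattan and of Lassalle}
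Two other families of generators lead to finer positivity questions. They are defined by
\begin{equation}\label{eq:CQ}
\begin{gathered}
C(x)=1+\sum_{k\geq2}C_kx^k:=\Big(1-\sum_{k\geq2}(k-1)R_kx^k\Big)^{-1},\\
Q(x)=\sum_{k\geq2}Q_kx^k:=\log C(x).
\end{gathered}
\end{equation}
We call a polynomial \emph{$R$-positive}, \emph{$Q$-positive} or \emph{$C$-positive} if its coefficients in the corresponding variables are nonnegative. Each $C_k$ is $Q$-positive and each $Q_k$ is $R$-positive, so that
$$C\text{-positive}\ \Longrightarrow\ Q\text{-positive}\ \Longrightarrow\ R\text{-positive}.$$
For example, the tables of \cite{Las09} give
\begin{align*}
K_5^{(2,2)}&=35R_4+10R_2^2=\tfrac{35}{3}Q_4+\tfrac{25}{6}Q_2^2=\tfrac{35}{3}C_4-\tfrac53C_2^2,\\
K_6^{(3,3)}&=225R_4+84R_2^2=75Q_4+\tfrac{93}{2}Q_2^2=75C_4+9C_2^2.
\end{align*}

For $\alpha=1$, Goulden and Rattan \cite{GR07} conjectured that $K_r-R_{r+1}$ is $C$-positive, and Lassalle \cite{Las08} formulated positivity conjectures in the variables $Q_k$. He took up both expansions for general $\alpha$ in \cite[Sections 12--13]{Las09}. For Jack characters, the $Q$-positivity conjecture reads as follows.

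\begin{conj}\label{conj:Q}
For every $r$ and every $(i,j)\neq(0,0)$, the polynomial $K_r^{(i,j)}$ is $Q$-positive.
\end{conj}

On the diagonal, the cases $j=1$ and $j=2$ can be read off from explicit formulas proposed in \cite{Las09} and proved in the appendix of \cite{DF16}. To our knowledge, no case $j\geq3$ was known for all $r$.

\subsection{Positivity of the top-degree part}
We prove Conjecture~\ref{conj:Q} on the whole diagonal, with a lower bound for each coefficient.

\begin{thm}[First main result]\label{thm:Q}
For all $r,j\geq1$, the polynomial $K_r^{(j,j)}$ is $Q$-positive. Moreover, if $\rho$ is a nonempty partition of $r+1-j$ without parts equal to $1$, then
$$[Q_\rho]\,K_r^{(j,j)}\ \geq\ \frac{|\rho|\,(j-1)^{\ell(\rho)-1}}{2\prod_{k}m_k(\rho)!},$$
where $0^0=1$. In particular, for $j\geq2$ every such monomial $Q_\rho$ occurs.
\end{thm}

The theorem contains the positivity statement of Śniady and makes it quantitative. Let $c(n,k)$ denote the unsigned Stirling number of the first kind.

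\begin{cor}\label{cor:R}
For $r,j,\rho$ as in Theorem~\ref{thm:Q}, we have
$$[R_\rho]\,K_r^{(j,j)}\ \geq\ \frac{c(r,r-j)}{r-j}\cdot\frac{(\ell(\rho)-1)!}{\prod_km_k(\rho)!}\prod_{a=1}^{\ell(\rho)}(\rho_a-1).$$
\end{cor}

The proof of Theorem~\ref{thm:Q} has three steps.
\begin{itemize}
\item We let $\alpha\to\infty$ in the eigenvalue equations satisfied by the series of Jack characters. This gives a relation between the moments of the transition measure and the top-degree characters; see Proposition~\ref{prop:moments}.
\item We move this relation to the spectral variable, in which multiplication by the series variable becomes a translation. The translation is the exponential of the vector field $y^2C(y)\frac{\partial}{\partial y}$, whose coefficients are $Q$-positive; see Proposition~\ref{prop:functional}.
\item One factor $1/C$ remains. It occurs only in a ratio $C(y)/C(z)$ with $z$ between $y$ and the base point of a Taylor expansion, and this ratio has a $Q$-positive expansion; see Lemmas~\ref{lem:Omega} and~\ref{lem:cone}.
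\end{itemize}

\subsection{Signs in the Goulden--Rattan variables}
The example of $K_5^{(2,2)}$ shows that $C$-positivity can fail for Jack characters. Our second result shows that it cannot be restored by excluding finitely many pairs $(i,j)$. We write $B_j$ for the Bernoulli numbers, with $B_1=-1/2$.

\begin{thm}[Second main result]\label{thm:C}
Suppose that $j=1$ or that $j\geq2$ is even. Then, as $m\to\infty$,
$$[C_2^m]\,K^{(j,j)}_{2m+j-1}\ \sim\ (-1)^{m+j+1}\,\frac{2^{2j-1}B_j}{j!}\,m^{j-1}.$$
In particular, $K_r^{(j,j)}$ fails to be $C$-positive for infinitely many $r$.
\end{thm}

\subsection{Remaining cases}
We do not prove Conjecture~\ref{conj:Q} for $j<i$. Our argument needs the eigenvalue equations to have constant coefficients, which happens only in the limit $\alpha\to\infty$. We also do not decide whether $K_r^{(j,j)}$ is $C$-positive for odd $j\geq3$, where the obstruction of Theorem~\ref{thm:C} vanishes.

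\subsection{Outline of the paper}
Section~\ref{sec:prel} fixes the notation and states the two known theorems on which the proofs rest. In Section~\ref{sec:formula} we obtain a formula for the generating series of the $K_r^{(j,j)}$. The main results are deduced from it in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

\subsection{Partitions and Jack characters}
For a partition $\mu$, we write $|\mu|$ for its size, $\ell(\mu)$ for its number of parts and $m_k(\mu)$ for the multiplicity of $k$. We put $z_\mu:=\prod_kk^{m_k(\mu)}m_k(\mu)!$. Given variables $p_1,p_2,\dots$, we abbreviate $p_{\mu_1}p_{\mu_2}\cdots$ to $p_\mu$, and likewise for other families of variables. Square brackets denote coefficient extraction.

We view the Jack polynomial $J_\lambda^{(\alpha)}$ of \cite{Sta89} as a polynomial in the power sums $p_k$, normalized by $[p_1^{|\lambda|}]J^{(\alpha)}_\lambda=1$. The \emph{Jack characters} $K_\mu$ and their series $\mcJ_\lambda$ are defined by
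$$\mcJ_\lambda:=J^{(\alpha)}_\lambda(p_1+1,p_2,p_3,\dots)=\sum_\mu K_\mu(\lambda)\frac{p_\mu}{z_\mu}.$$
When $\mu$ has no part equal to $1$, this is the normalization of \cite{Las09}. We write $K_r$ for $K_{(r)}$.

\subsection{Moments and free cumulants}
The moments $M_\ell$ of the transition measure of $\lambda$ \cite{Ker00,Las09} are defined by
$$G(u)=\sum_{\ell\geq0}M_\ell\,u^{-\ell-1}:=\frac{1}{u+\ell(\lambda)/\alpha}\prod_{a=1}^{\ell(\lambda)}\frac{u-\lambda_a+a/\alpha}{u-\lambda_a+(a-1)/\alpha}.$$
One has $M_0=1$ and $M_1=0$. The \emph{free cumulants} are defined by inverting $G$:
\begin{equation}\label{eq:inverse}
y=G(u)\iff u=\frac1y+R(y),\qquad R(y):=\sum_{k\geq2}R_ky^{k-1}.
\end{equation}
As functions of $\lambda$, the $R_k$ are algebraically independent over $\QQ(\alpha)$; see \cite[Section 2]{DF16}. We therefore treat them as indeterminates, and each $M_\ell$ as a polynomial of weight $\ell$ in them. In this notation, \eqref{eq:CQ} becomes
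\begin{equation}\label{eq:RQ}
1-y^2R'(y)=\frac1{C(y)}=e^{-Q(y)}.
\end{equation}

\begin{thm}[{\cite[Section 3]{DF16}}]\label{thm:DF}
Put $\varepsilon:=1/\alpha$. For every partition $\mu$, there is a finite expansion
$$\alpha^{-|\mu|}K_\mu=\sum_{k,j\geq0}\varepsilon^k(\varepsilon-1)^jK_{\mu;k,j},$$
where $K_{\mu;k,j}\in\QQ[R_2,R_3,\dots]$ is homogeneous of weight $|\mu|+\ell(\mu)-2k-j$.
\end{thm}

In \cite{DF16} the characters are $\alpha^{(\ell(\mu)-|\mu|)/2}K_\mu$ and the free cumulants are $\alpha^{k/2}R_k$. The result there says that the coefficient indexed by $\rho$ is a polynomial in $(1-\alpha)/\sqrt\alpha$ of degree at most $|\mu|+\ell(\mu)-|\rho|$, with the parity of this number. Rescaling gives the statement above.

The polynomials $\varepsilon^k(\varepsilon-1)^j$ with $2k+j$ fixed are linearly independent, so the expansion is unique. Comparing with \eqref{eq:components}, we get $K_r^{(i,j)}=K_{(r);i-j,j}$. Hence
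\begin{equation}\label{eq:limit}
\big(\alpha^{-r}K_r\big)\big|_{\varepsilon=0}=\sum_{j\geq0}(-1)^jK_r^{(j,j)}.
\end{equation}

\subsection{Nazarov--Sklyanin operators}
Let $y_0,y_1,\dots$ be a basis of a free module over $\QQ(\alpha)[p_1,p_2,\dots]$, and put $y_{-1}:=0$. Define a $\QQ(\alpha)$-linear operator $L$ by
$$L(fy_i):=fy_{i-1}+\alpha\sum_{k\geq1}k\frac{\partial f}{\partial p_k}y_{i+k}+\sum_{k=1}^ip_kfy_{i-k}+(\alpha-1)\,i\,fy_i.$$
Without its first term, this is the Lax operator of Nazarov and Sklyanin \cite{NS13}. We use their theorem in the dehomogenized form given by Ben Dali.

\begin{thm}[{\cite{NS13}, \cite[Section 4.2]{BD25}}]\label{thm:NS}
For every partition $\lambda$ and every $\ell\geq0$,
$$[y_0]\,L^\ell(\mcJ_\lambda\,y_0)=\alpha^\ell M_\ell(\lambda)\,\mcJ_\lambda.$$
\end{thm}

\section{A formula for the top-degree part}\label{sec:formula}

Let $b$ be a new variable of weight $1$, and let
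$$\Bbbk:=\QQ[b,R_2,R_3,\dots]=\QQ[b,Q_2,Q_3,\dots].$$
We study the series
$$A_j(x):=\sum_{r\geq1}K_r^{(j,j)}x^r\qquad\text{and}\qquad A(x):=\sum_{j\geq0}b^jA_j(x)\in x\Bbbk[[x]].$$
The coefficient of $x^r$ in $A(x)$ is homogeneous of weight $r+1$.

\subsection{The limit of the eigenvalue equations}
Let $S$ be the operator $v(x)\mapsto(v(x)-v(0))/x$ on power series. The next proposition is an operator form of the \L{}ukasiewicz path formula of Cuenca, Do\l{}\k{e}ga and Moll \cite{CDM23}. We include a proof in our normalization.

\begin{prop}\label{prop:moments}
For every $\ell\geq0$, we have
$$M_\ell=[x^0]\Big(S+A(x)-b\,x\frac{d}{dx}\Big)^\ell\cdot1.$$
\end{prop}

\begin{proof}
Define
$$P_\ell(a_1,a_2,\dots;b):=[x^0]\Big(S+\sum_{k\geq1}a_kx^k-b\,x\frac d{dx}\Big)^\ell\cdot1.$$
In a word contributing to $P_\ell$, each factor $a_kx^k$ is compensated by $k$ factors $S$. Thus $P_\ell$ is homogeneous of weight $\ell$ when $a_k$ has weight $k+1$. For $\ell\geq2$ it equals $a_{\ell-1}$ plus a polynomial in $b,a_1,\dots,a_{\ell-2}$.

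Substitute $p_k=\alpha^{-k}t_k$ and $y_i=\alpha^{-i}x^i$ in Theorem~\ref{thm:NS}. The operator $\alpha^{-1}L$ becomes
$$L_\varepsilon:=S+\sum_{k\geq1}x^k\,k\frac{\partial}{\partial t_k}+\varepsilon\sum_{k\geq1}t_kS^k+(1-\varepsilon)\,x\frac{\partial}{\partial x},$$
and we obtain
\begin{equation}\label{eq:eigen}
[x^0]\,L_\varepsilon^\ell\,\mcJ=M_\ell\,\mcJ,\qquad\text{where }\ \mcJ:=\sum_\mu\alpha^{-|\mu|}K_\mu\frac{t_\mu}{z_\mu}.
\end{equation}
With $\deg x=1$ and $\deg t_k=k$, the operator $L_\varepsilon$ lowers degrees by at most one. So each coefficient of \eqref{eq:eigen} involves finitely many characters. By Theorem~\ref{thm:DF} and the algebraic independence of the $R_k$, equation \eqref{eq:eigen} is an identity of power series in the $t_k$ with coefficients in $\QQ[\varepsilon,R_2,R_3,\dots]$.

Set $\varepsilon=0$, and let $\mcJ^0$ be the resulting specialization of $\mcJ$. Then
$$P_\ell\Big(\frac{\partial}{\partial t_1},2\frac{\partial}{\partial t_2},\dots;-1\Big)\mcJ^0=M_\ell\,\mcJ^0.$$
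By the triangularity of the $P_\ell$, each operator $r\frac{\partial}{\partial t_r}$ is a polynomial in the operators on the left. Hence $\mcJ^0$ is an eigenvector of $r\frac{\partial}{\partial t_r}$. Since $\mcJ^0$ has constant term $1$, the eigenvalue is $r[t_r]\mcJ^0$, which is \eqref{eq:limit}. This proves the proposition for $b=-1$. Both sides are homogeneous of weight $\ell$ in $\Bbbk$, so they are equal.
\end{proof}

Now consider the operator
$$D:=\frac1x+A(x)-b\,x\frac{d}{dx}$$
on Laurent series $\Bbbk((x))$. The operator $xD-1$ raises the $x$-adic valuation. Hence $D$ is invertible, and $D^{-1}$ raises the valuation by one. It follows that $F(D)$ is well defined for every $F\in\Bbbk((u^{-1}))$, and that $F\mapsto F(D)$ is a ring homomorphism. The relation $(D+b)(xg)=x\,Dg$ gives
\begin{equation}\label{eq:translation}
F(D+b)\cdot(xg)=x\,\big(F(D)\cdot g\big)\qquad\text{for all }g\in\Bbbk((x)).
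\end{equation}

\begin{lem}\label{lem:G}
We have $G(D+b)\cdot1=x$.
\end{lem}

\begin{proof}
Let $v_\ell:=(S+A(x)-b\,x\frac d{dx})^\ell\cdot1\in\Bbbk[[x]]$. By Proposition~\ref{prop:moments}, $v_\ell(0)=M_\ell$. Therefore
$$v_{\ell+1}=Dv_\ell-M_\ell\,x^{-1}.$$
Applying $D^{-\ell-1}$ and summing over $0\leq\ell<N$, we get
$$\sum_{\ell=0}^{N-1}M_\ell\,D^{-\ell-1}\cdot x^{-1}=1-D^{-N}v_N.$$
Since $D^{-N}v_N\in x^N\Bbbk[[x]]$, letting $N\to\infty$ gives $G(D)\cdot x^{-1}=1$. Now apply \eqref{eq:translation} with $F=G$ and $g=x^{-1}$.
\end{proof}

\subsection{The translation operator}
The substitution $y=G(u)$ identifies $\Bbbk((y))$ with $\Bbbk((u^{-1}))$. By \eqref{eq:inverse} and \eqref{eq:RQ}, we have $du/dy=-1/(y^2C(y))$. So the derivation $-d/du$ and the translation $F(u)\mapsto F(u-b)$ correspond respectively to
$$X:=y^2C(y)\frac{\partial}{\partial y}\qquad\text{and}\qquad T:=\exp(bX).$$

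\begin{defi}
For $f\in\Bbbk((y))$, put $F(u):=f(G(u))$ and define
$$\langle f\rangle:=F(D+b)\cdot1\in\Bbbk((x)).$$
\end{defi}

Note that $\langle1\rangle=1$, that $\langle y^k\rangle\in x^k\Bbbk[[x]]$, and that $\langle Tf\rangle=F(D)\cdot1$.

\begin{prop}\label{prop:functional}
For every $f\in\Bbbk((y))$, we have
\begin{equation}\label{eq:stein}
\langle yf\rangle=x\,\langle Tf\rangle.
\end{equation}
Moreover,
\begin{equation}\label{eq:A}
A(x)=\langle T\,R(y)\rangle.
\end{equation}
\end{prop}

\begin{proof}
Lemma~\ref{lem:G} and \eqref{eq:translation} give
$$\langle yf\rangle=F(D+b)\,G(D+b)\cdot1=F(D+b)\cdot x=x\,\big(F(D)\cdot1\big)=x\,\langle Tf\rangle.$$
Taking $f=1/y$, we find $\langle T(1/y)\rangle=1/x$. For $f=1/y+R(y)$ we have $F(u)=u$, and so $\langle Tf\rangle=D\cdot1=1/x+A(x)$. Subtracting the two identities gives \eqref{eq:A}.
\end{proof}

When all the $R_k$ vanish, \eqref{eq:stein} is a formal version of the Stein--Chen identity for the Poisson law \cite{Che75}. We use it as in Stein's method, to trade a factor $y-x$ for a difference operator.

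We extend $\langle\cdot\rangle$ to $\Bbbk[[x,y]]$ by
$$\Big\langle\sum_{a\geq0}x^af_a(y)\Big\rangle:=\sum_{a\geq0}x^a\langle f_a\rangle\in\Bbbk[[x]].$$
The operators $X$ and $T$ act on the variable $y$ only, so \eqref{eq:stein} remains valid. For $f\in\Bbbk[[x,y]]$, define
$$\ev f:=f(x,x),\qquad\Delta f:=\frac{f(x,y)-f(x,x)}{y-x},\qquad Uf:=x\,(T-1)\Delta f.$$

\begin{lem}\label{lem:iteration}
For every $f\in\Bbbk[[x,y]]$, we have $\langle f\rangle=\sum_{n\geq0}\ev U^nf$.
\end{lem}

\begin{proof}
Write $f=\ev f+(y-x)\Delta f$. Applying \eqref{eq:stein} to $\Delta f$ gives $\langle f\rangle=\ev f+\langle Uf\rangle$, and we iterate this identity. The operator $\Delta$ lowers the total degree in $x,y$ by one, while $x$ and $T-1$ each raise it by at least one. So the remainder $\langle U^Nf\rangle$ lies in $x^N\Bbbk[[x]]$ and tends to $0$.
\end{proof}

\subsection{The formula}
Put
$$h:=y\,\Delta R(y)=y\,\frac{R(y)-R(x)}{y-x}\qquad\text{and}\qquad\Omega:=Xh.$$
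Since $Q(z)$ has no linear term, $q(z):=Q'(z)/z=\sum_{k\geq2}kQ_kz^{k-2}$ is a power series. Integrals over $t$ below are taken coefficientwise.

\begin{lem}\label{lem:Omega}
With $z_t:=x+t(y-x)$, we have
\begin{equation}\label{eq:Omega}
\Omega=y^2\int_0^1t\,q(z_t)\,e^{Q(y)-Q(z_t)}\,dt.
\end{equation}
\end{lem}

\begin{proof}
Let $H(z):=zR(z)$. Then
$$h=\frac{H(y)-H(x)}{y-x}-R(x)=\int_0^1H'(z_t)\,dt-R(x),$$
so that $\frac{\partial h}{\partial y}=\int_0^1t\,H''(z_t)\,dt$. By \eqref{eq:RQ},
$$H''(z)=2R'(z)+zR''(z)=\frac{(z^2R'(z))'}{z}=q(z)\,e^{-Q(z)}.$$
It remains to multiply by $y^2C(y)=y^2e^{Q(y)}$.
\end{proof}

\begin{thm}\label{thm:formula}
We have $A_0(x)=R(x)$, and for $j\geq1$,
\begin{equation}\label{eq:formula}
A_j(x)=\sum_{n\geq0}\ \sum_{\substack{k_0+\dots+k_n=j\\k_0,\dots,k_n\geq1}}\frac{x^n}{k_0!\cdots k_n!}\ \ev\Big((X^{k_n}\Delta)\cdots(X^{k_1}\Delta)\,X^{k_0-1}\,\Omega\Big).
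\end{equation}
\end{thm}

\begin{proof}
We have $R(y)=R(x)+h-x\,\Delta R(y)$, and \eqref{eq:stein} gives $x\,\langle T\Delta R(y)\rangle=\langle h\rangle$. Hence \eqref{eq:A} becomes
$$A(x)=R(x)+\langle(T-1)h\rangle=R(x)+\sum_{k_0\geq1}\frac{b^{k_0}}{k_0!}\big\langle X^{k_0-1}\Omega\big\rangle.$$
We apply Lemma~\ref{lem:iteration}, expand $U=x\sum_{k\geq1}\frac{b^k}{k!}X^k\Delta$, and take the coefficient of $b^j$.
\end{proof}

\begin{example}
For $j=1$ we get $A_1=\ev\Omega=\frac12xQ'(x)$. This is the known identity $K_r^{(1,1)}=\frac r2Q_r$.

For $j=2$, write $\Omega=\sum_n\Omega_n(x)(y-x)^n$. Then $A_2=x^2C(x)\big(\frac12\Omega_1+x\,\Omega_2\big)$. If we set $Q_k=0$ for $k\geq3$, this gives
$$A_2=x^2e^{Q_2x^2}\Big(2Q_2x+\frac{13}6Q_2^2x^3+\frac13Q_2^3x^5\Big)=2Q_2x^3+\frac{25}6Q_2^2x^5+\cdots,$$
in agreement with the value of $K_5^{(2,2)}$ in the introduction.
\end{example}

\section{Proof of the main results}\label{sec:proofs}

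\subsection{Proof of Theorem~\ref{thm:Q}}
Put $\delta:=y-x$, so that $\Bbbk[[x,y]]=\Bbbk[[x,\delta]]$. We write $f\succeq g$ if $f-g$ has nonnegative coefficients when expanded in $x,\delta,b,Q_2,Q_3,\dots$. The set of series $f\succeq0$ is closed under sums and products.

\begin{lem}\label{lem:cone}
The operators $\ev$, $\Delta$ and $X$ preserve the order $\succeq$. Moreover,
$$\Omega\succeq\tfrac12\,y^2q(x)\succeq0.$$
\end{lem}

\begin{proof}
The operator $\ev$ sets $\delta=0$. The operator $\Delta$ removes the terms of degree $0$ in $\delta$ and divides the others by $\delta$. Finally,
$$X=(x+\delta)^2\,e^{Q(x+\delta)}\frac{\partial}{\partial\delta}.$$
All three are linear and preserve nonnegativity of coefficients.

For the second assertion, we have $z_t=x+t\delta$ and
$$Q(y)-Q(z_t)=\sum_{k\geq2}\sum_{m=1}^k\binom km(1-t^m)\,Q_k\,x^{k-m}\delta^m.$$
For $0\leq t\leq1$, all the coefficients of this series are nonnegative. Therefore $e^{Q(y)-Q(z_t)}\succeq1$. We also have $q(z_t)\succeq q(x)\succeq0$. We insert these two bounds in \eqref{eq:Omega} and use $\int_0^1t\,dt=\frac12$.
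\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
By Lemma~\ref{lem:cone}, every term of \eqref{eq:formula} is $\succeq0$. Hence $K_r^{(j,j)}=[x^r]A_j(x)$ is $Q$-positive.

For the lower bound we keep only the term $n=0$, which is $\frac1{j!}\ev X^{j-1}\Omega$. The operator $X$ commutes with multiplication by series in $x$, and
$$Xy^a=a\,y^{a+1}C(y)\succeq a\,y^{a+1}C(x).$$
By induction, $X^{j-1}y^2\succeq j!\,y^{j+1}C(x)^{j-1}$. Together with Lemma~\ref{lem:cone}, this gives
$$A_j(x)\succeq\tfrac12\,x^{j+1}q(x)\,C(x)^{j-1}=\tfrac12\,x^{j-1}\cdot xQ'(x)\,e^{(j-1)Q(x)}.$$
The coefficient of $Q_\rho x^{|\rho|}$ in $xQ'(x)\,e^{(j-1)Q(x)}$ is
$$\Big(\sum_kk\,m_k(\rho)\Big)\frac{(j-1)^{\ell(\rho)-1}}{\prod_km_k(\rho)!}=\frac{|\rho|\,(j-1)^{\ell(\rho)-1}}{\prod_km_k(\rho)!},$$
and the bound follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:R}]
Put $n:=r+1-j\geq2$. It is shown in the appendix of \cite{DF16} that $[R_n]K_r^{(j,j)}=c(r,r-j)$. From \eqref{eq:CQ},
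$$Q_n=\sum_{|\rho|=n}\frac{(\ell(\rho)-1)!}{\prod_km_k(\rho)!}\prod_{a=1}^{\ell(\rho)}(\rho_a-1)R_{\rho_a},$$
where the sum runs over partitions without parts equal to $1$. No other monomial in the $Q_k$ has a term linear in $R_n$ alone, so $[Q_n]K_r^{(j,j)}=c(r,r-j)/(r-j)$. By Theorem~\ref{thm:Q}, the difference $K_r^{(j,j)}-\frac{c(r,r-j)}{r-j}Q_n$ is $Q$-positive, hence $R$-positive.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
We will compute the leading pole of $A_j$ at a simple zero of $C$. The computation reduces to the following operators on $\CC[[\eta-1]]$:
$$\Delta_0f:=\frac{f(\eta)-f(1)}{\eta-1},\qquad Vf:=\eta\frac{d}{d\eta}\Delta_0f.$$

\begin{lem}\label{lem:Bernoulli}
For $j\geq1$, we have $(V^j\log\eta)\big|_{\eta=1}=(-1)^{j-1}B_j/j$.
\end{lem}

\begin{proof}
The value of $V^jf$ at $\eta=1$ is a linear combination of finitely many Taylor coefficients of $f$. Hence
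$$E(s):=\sum_{j\geq0}\tau^j\,(V^j\eta^s)\big|_{\eta=1}$$
belongs to $1+\tau\,\QQ[s][[\tau]]$, and the quantity we want is $[\tau^j]E'(0)$.

We have $E(0)=1$. The function $\eta^{s+1}-\eta^s$ vanishes at $\eta=1$, and $V$ maps it to $s\eta^s$. Thus $E(s+1)=(1+\tau s)E(s)$. For every integer $s\geq0$, it follows that
$$\log E(s)=\sum_{a=0}^{s-1}\log(1+\tau a)=\sum_{j\geq1}\frac{(-1)^{j-1}\tau^j}{j}\cdot\frac{B_{j+1}(s)-B_{j+1}(0)}{j+1},$$
where $B_j(s)$ is the Bernoulli polynomial. The coefficients of the two outer expressions are polynomials in $s$, so they agree identically. We differentiate at $s=0$ and use $B_{j+1}'(0)=(j+1)B_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Specialize $C_2=1$ and $C_k=0$ for $k\geq3$, so that $C(x)=1+x^2$. By homogeneity,
\begin{equation}\label{eq:Phi}
A_j(x)=x^{j-1}\,\Phi_j(x^2),\qquad\text{where }\ \Phi_j(w):=\sum_mw^m\,[C_2^m]K^{(j,j)}_{2m+j-1}.
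\end{equation}
Under this specialization,
$$X=y^2(1+y^2)\frac{\partial}{\partial y},\qquad\Omega=y^2(1+y^2)\int_0^1\frac{2t\,dt}{(1+z_t^2)^2}.$$
The ring $\QQ[x,(1+x^2)^{-1}][[\delta]]$ contains $\Omega$ and is stable under $X$ and $\Delta$. By \eqref{eq:formula}, $A_j$ belongs to $\QQ[x,(1+x^2)^{-1}]$. Hence the power series $\Phi_j$ is a rational function whose only possible finite pole is $w=-1$.

Let $\ii:=\sqrt{-1}$, and substitute
$$x=\ii+\xi,\qquad y=\ii+\xi\eta,\qquad\text{so that }\ \delta=\xi(\eta-1).$$
This embeds the ring above in $\CC((\xi))[[\eta-1]]$. The operator $\ev$ becomes evaluation at $\eta=1$, and
$$\Delta=\xi^{-1}\Delta_0,\qquad X=(\ii+\xi\eta)^2(2\ii+\xi\eta)\,\eta\frac{\partial}{\partial\eta}.$$
Put $\mcF_d:=\xi^{-d}\,\CC[[\xi,\eta-1]]$. Then $\Delta$ maps $\mcF_d$ to $\mcF_{d+1}$. The operator $X$ preserves $\mcF_d$ and acts on $\mcF_d/\mcF_{d-1}$ as $-2\ii\,\eta\frac{\partial}{\partial\eta}$. Consequently $xX\Delta$ acts on leading terms as $2\xi^{-1}V$.

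Next, let $\eta_t:=1+t(\eta-1)$, so that $1+z_t^2=\xi\eta_t(2\ii+\xi\eta_t)$. We see that $\Omega\in\mcF_1$. Since $\Delta_0\log\eta=\int_0^1\eta_t^{-1}dt$, we get
$$\Omega\equiv\frac{\ii}{\xi}\,\eta\int_0^1\frac{t\,dt}{\eta_t^2}=-\frac{\ii}{\xi}\,V\log\eta\pmod{\mcF_0}.$$

A term of \eqref{eq:formula} with $n$ factors $\Delta$ therefore has a pole of order at most $n+1$ at $\xi=0$. We have $n+1\leq j$, with equality only when $k_0=\dots=k_n=1$. Using Lemma~\ref{lem:Bernoulli}, we obtain
\begin{align*}
A_j(\ii+\xi)&=-\ii\,2^{j-1}\,(V^j\log\eta)\big|_{\eta=1}\,\xi^{-j}+O(\xi^{1-j})\\
&=(-1)^j\,\ii\,2^{j-1}\,\frac{B_j}{j}\,\xi^{-j}+O(\xi^{1-j}).
\end{align*}
As $1+x^2=2\ii\xi+O(\xi^2)$, equation \eqref{eq:Phi} now gives
$$\Phi_j(w)=(-1)^{j+1}\,\frac{2^{2j-1}B_j}{j}\,(1+w)^{-j}+O\big((1+w)^{1-j}\big)\qquad\text{as }w\to-1.$$
For $j=1$ and for even $j$, the number $B_j$ is nonzero. The theorem follows from the partial fraction expansion of $\Phi_j$ and the estimate $[w^m](1+w)^{-j}\sim(-1)^m\,m^{j-1}/(j-1)!$.
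\end{proof}

\end{document}
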